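# A short proof of the diameter theorem for endomorphism monoids of chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** East, Gould, Miller and Quinn-Gregson proved that the endomorphism monoid of an infinite chain $C$ has left diameter 2 and right diameter 2 or 3. The right diameter is 2 exactly when $C$ is a quotient of $C\setminus\{z\}$ for some endpoint $z$. We give a short, self-contained proof. The difficult part, the lower bound 3, comes from a single construction that does not depend on whether $C$ has endpoints. We build two endomorphisms whose neighbours are told apart by their value at one point.

## 1. Introduction

A *chain* is a totally ordered set $C$, and $\operatorname{End}(C)$ is the monoid of order-preserving maps $C\to C$. Maps are written on the right and composed from left to right. As in [1], we work in ZFC.

Let $S$ be a monoid and let $U\subseteq S$ be a finite set containing $1$. Call $\theta,\psi\in S$ *right $U$-neighbours* if
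$$\theta=\alpha\gamma\quad\text{and}\quad\psi=\beta\gamma\qquad\text{for some }\alpha,\beta\in U,\ \gamma\in S.$$
This relation is reflexive and symmetric, so it defines a graph on $S$. The *right diameter* $D_r(S)$ is the least diameter of such a graph as $U$ varies. *Left $U$-neighbours* and the *left diameter* $D_l(S)$ are defined in the same way, using $\gamma\alpha$ and $\gamma\beta$.

This is the definition of [1, §2] in the language of graphs. That paper measures the lengths of derivations from a finite set $V$ of pairs generating the universal right congruence. When $V=U\times U$, the derivations are exactly the walks in our graph. Every finite $V$ lies in some such $U\times U$, and enlarging $V$ cannot increase distances, so the two definitions agree.

Call $C$ *shiftable* ("endpoint-shiftable" in [1]) if it has a minimum or maximum $z$ for which there is an order-preserving surjection $C\setminus\{z\}\to C$.

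**Theorem** (East, Gould, Miller and Quinn-Gregson [1, Theorems A and B]). *Let $C$ be an infinite chain. Then $D_l(\operatorname{End}(C))=2$, and*
$$D_r(\operatorname{End}(C))=\begin{cases}2&\text{if $C$ is shiftable,}\\ 3&\text{otherwise.}\end{cases}$$

### Previous work

Gallagher [2, Theorems 4.5.4 and 4.5.5] showed that the diagonal left and right acts of $\operatorname{End}(C)$ are not finitely generated. By [3, Proposition 3.6] and its dual, this says that both diameters are at least 2.

The only proof of the full theorem that I know of is in [1]. Its upper bounds are short. Nearly all the work lies in showing that $D_r\ge 3$ when $C$ is not shiftable. This is done by finding a map far from the identity, using three different constructions: one for chains without endpoints [1, Proposition 5.4], and two for chains with an endpoint [1, Proposition 5.8]. These rest on:

- Mora and Kemprasit's description of regular endomorphisms [4], and the resulting description of right units [1, Theorem 3.2 and Corollary 3.4];
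- a bound on the number of values that right inverses can take at a point [1, Lemma 3.6];
- a decomposition $C=M+D+N$, with $M,N$ finite and fixed pointwise by all one-sided units [1, Lemma 5.5], which in turn uses closure properties of shiftability [1, Proposition 4.3];
- two further lemmas on moving and trimming intervals [1, Lemmas 5.6 and 5.7].

### What is new

The contribution of this note is a simpler proof of the lower bound 3, given in Section 3. It consists of one lemma and one construction. Three changes make this possible.

1. **We do not measure distance from the identity.** We compare two maps built by the same recipe, which send a finite set into disjoint "windows". There is then no need to control the neighbours of the identity or the values of right inverses. The windows need only be disjoint, so no trimming of intervals is needed.
2. **A missing endpoint counts as a gap, and the base point is arbitrary.** All chains are then treated at once.
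3. **Non-shiftability is used only once**, to show that no point lies strictly above or strictly below the whole image of a right unit. The decomposition $M+D+N$ and the closure properties are not needed.

Of the ingredients listed above, only one implication of [1, Corollary 3.4] remains, and we prove it directly. We also give short pigeonhole proofs of Gallagher's bounds, so the proof quotes no outside result.

The upper bounds in Section 2 are those of [1]. Two ideas are also retained from [1, Proposition 5.8]: recording a collapsed pair or a gap to witness that a generator is not right invertible, and trapping a point between two values of a generator.

### Notation

From now on $C$ is an infinite chain, $S=\operatorname{End}(C)$, and $c_y$ is the constant map with value $y$. An *interval* is a convex subset of $C$. For $A\subseteq C$, the notation $A\le y$ means that $a\le y$ for all $a\in A$; similar notation is read in the same way.

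## 2. The easy bounds

**$D_l(S)\le 2$.** Fix $p\in C$ and take $U=\{1,c_p\}$. Every $\theta=\theta 1$ is a left neighbour of $\theta c_p=c_p$.

**$D_l(S)\ge 2$.** Suppose that any two elements of $S$ are left $U$-neighbours. Choose points $y_1<\dots<y_m$ with $m>|U|^2$, and write
$$c_{y_i}=\gamma_i\alpha_i,\qquad c_{y_{m+1-i}}=\gamma_i\beta_i\qquad(\alpha_i,\beta_i\in U,\ \gamma_i\in S).$$
Some indices $i<j$ give the same pair $(\alpha,\beta)$. Take $s\in C\gamma_i$ and $t\in C\gamma_j$. Then $s\alpha<t\alpha$ forces $s<t$, while $s\beta>t\beta$ forces $s>t$. This is a contradiction.

**$D_r(S)\le 3$.** Fix $p<q$ and take $U=\{1,c_p,c_q\}$. Every $\theta=1\theta$ is a right neighbour of the constant map $c_p\theta$. Any two constant maps $c_u,c_v$ with $u\le v$ are right neighbours: they equal $c_p\gamma$ and $c_q\gamma$, where $\gamma$ sends the points $\le p$ to $u$ and all other points to $v$.

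**$D_r(S)\ge 2$.** Suppose that $1$ is a right $U$-neighbour of every constant map, say $1=\alpha_y\gamma_y$ and $c_y=\beta_y\gamma_y$ with $\alpha_y,\beta_y\in U$. Some three points $p<q<r$ give the same pair $(\alpha,\beta)$. If $q\alpha\le q\beta$, then applying $\gamma_p$ gives $q\le p$. If $q\alpha\ge q\beta$, then applying $\gamma_r$ gives $q\ge r$. Both conclusions are false.

**If $C$ is shiftable, then $D_r(S)\le 2$.** Let $z$ be an endpoint and $\pi\colon C\setminus\{z\}\to C$ an order-preserving surjection. For each $t\in C$ choose a preimage $t\alpha$ of $t$ under $\pi$. Then $\alpha\in S$. Take $U=\{1,\alpha,c_z\}$. Given $\theta\in S$, extend $\pi\theta$ to a map $\gamma$ on $C$ by setting $z\gamma=z$. As $z$ is an endpoint, $\gamma\in S$. So every $\theta=\alpha\gamma$ is a right neighbour of $c_z\gamma=c_z$.

## 3. The lower bound 3

A *cut* is a pair $(A,B)$ with $A\cup B=C$ and $A<B$. It is a *gap* if $A$ has no maximum and $B$ has no minimum. **We allow $A$ or $B$ to be empty.** For example, $(C,\emptyset)$ is a gap exactly when $C$ has no maximum.

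A map $\alpha\in S$ *fills* the gap $(A,B)$ if
$$A\alpha\le y\le B\alpha\qquad\text{for some }y\in C.$$
In that case $\alpha\gamma$ fills the same gap for every $\gamma\in S$, with witness $y\gamma$. Call $\alpha$ *tight* if it is injective and fills no gap.

**Lemma.** *Suppose that $C$ is not shiftable and that $\alpha\in S$ is tight. Then for every $y\in C$ there are $a,b\in C$ with $a\alpha\le y\le b\alpha$.*

*Proof.* We first construct a right inverse $\rho$ of $\alpha$. For $y\in C$ put
$$A_y=\{t: t\alpha\le y\},\qquad B_y=\{t:t\alpha>y\}.$$
This cut is not a gap, since otherwise $\alpha$ would fill it. So we may define $y\rho$ to be $\max A_y$ if that exists, and $\min B_y$ otherwise. In both cases $A_y\le y\rho\le B_y$.

Let $y\le y'$. If $A_y=A_{y'}$, then $y\rho=y'\rho$. Otherwise there is some $t\in B_y\cap A_{y'}$, and then $y\rho\le t\le y'\rho$. Thus $\rho\in S$. Since $\alpha$ is injective, $\max A_{t\alpha}=t$ for every $t$, so $\alpha\rho=1$.

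Now suppose that $y<C\alpha$ for some $y$. Applying $\rho$ gives $y\rho\le C$, so $z=y\rho$ is the minimum of $C$. As $z\le y$, we have $C\alpha\subseteq C\setminus\{z\}$. Hence $\rho$ maps $C\setminus\{z\}$ onto $C$, contrary to the hypothesis. Symmetrically, no $y$ satisfies $y>C\alpha$. ∎

**Proposition.** *Suppose that $C$ is not shiftable, and let $U\subseteq S$ be a finite set containing $1$. Then there are $\theta_0,\theta_1\in S$ with no common right $U$-neighbour.*

*Proof.* Fix any point $x\in C$. We construct maps $\theta_0,\theta_1$ and disjoint sets $W_0,W_1\subseteq C$ such that every right $U$-neighbour of $\theta_k$ sends $x$ into $W_k$.

**Step 1: mark finitely many gaps.** For each $\alpha\in U$ that fills a gap, mark one gap that it fills. The marked gaps divide $C$ into finitely many nonempty intervals, which we call *blocks*.

Every block is infinite. Indeed, a block other than $C$ itself is a final segment of $A$ or an initial segment of $B$ for some marked gap $(A,B)$, so it lacks a maximum or a minimum.

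**Step 2: choose finitely many points.** There is a finite set $F\subseteq C$ with the following properties.

- **(F1)** Each non-injective $\alpha\in U$ identifies two distinct points of $F$.
- **(F2)** If $\alpha,\beta\in U$ and $\alpha$ is tight, then $a\alpha\le x\beta\le b\alpha$ for some $a,b\in F$ lying in the same block.

Since $U$ is finite, we only need to check that points $a,b$ as in (F2) exist in $C$. The initial segment $L=\{t:t\alpha\le x\beta\}$ and the final segment $R=\{t:t\alpha\ge x\beta\}$ cover $C$, and both are nonempty by the Lemma. If no block met both, then $(L,R)$ would be the cut between two consecutive blocks, and hence a gap. The map $\alpha$ would fill this gap with witness $x\beta$, contrary to tightness. So some block contains points $a\in L$ and $b\in R$, as required.

**Step 3: define the two maps.** Do the following in each block $I$ that meets $F$. Write $F\cap I=\{f_1<\dots<f_n\}$. Add any $n$ further points of $I$, and list the resulting $2n$ points as
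$$e_1<\dots<e_{2n}.$$
Split $H_I=[e_1,e_{2n}]$ into intervals $P_1<\dots<P_n$ with $f_i\in P_i$, by cutting just before each of $f_2,\dots,f_n$. Define
$$t\theta_0=e_i,\qquad t\theta_1=e_{n+i}\qquad(t\in P_i).$$
Call $[e_1,e_n]$ the *$0$-window* of $I$, and $[e_{n+1},e_{2n}]$ its *$1$-window*.

Let both maps fix every point outside the intervals $H_I$. Let $W_k$ be the union of the $k$-windows, so that $W_0\cap W_1=\emptyset$.

Each $\theta_k$ maps each of the disjoint intervals $H_I$ into itself, preserving order, and fixes everything else. Hence $\theta_k\in S$. Moreover:

- **(i)** $\theta_k$ is injective on $F$, and it maps $F\cap I$ into the $k$-window of $I$.
- **(ii)** $\theta_k$ fills no marked gap.

Property (i) is immediate from the definition. For (ii), let $(A,B)$ be a marked gap and let $y\in C$. Suppose that $y\in A$. Each of the finitely many closed intervals $H_I$ lies in $A$ or in $B$, and $A$ has no maximum. So some $t\in A$ with $t>y$ lies outside all of them. Then $t\theta_k=t>y$, so $A\theta_k\le y$ fails. Symmetrically, if $y\in B$, then $y\le B\theta_k$ fails.

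**Step 4: locate the neighbours.** Let $\psi$ be a right $U$-neighbour of $\theta_k$, say
$$\theta_k=\alpha\gamma,\qquad\psi=\beta\gamma\qquad(\alpha,\beta\in U,\ \gamma\in S).$$
If $\alpha$ were not injective, then by (F1) the map $\alpha\gamma$ would identify two points of $F$, contrary to (i). If $\alpha$ filled a gap, then it would fill a marked gap, and so would $\alpha\gamma$, contrary to (ii). Therefore $\alpha$ is tight.

Take $a,b$ as in (F2). Applying $\gamma$ to $a\alpha\le x\beta\le b\alpha$ gives
$$a\theta_k\le x\psi\le b\theta_k.$$
By (i), the two outer points lie in the same $k$-window, which is an interval. Hence $x\psi\in W_k$.

Since $W_0\cap W_1=\emptyset$, no $\psi$ is a neighbour of both $\theta_0$ and $\theta_1$. ∎

*Proof of the Theorem.* The neighbour relation is reflexive, so two maps with no common neighbour are at distance at least 3. The Proposition therefore gives $D_r(S)\ge 3$ when $C$ is not shiftable. All the other bounds were proved in Section 2. ∎

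**Remark.** The same proof gives slightly more. For any $m\ge2$, extend $F\cap I$ in Step 3 to $mn$ points $e_1<\dots<e_{mn}$, and put $H_I=[e_1,e_{mn}]$. For $0\le k<m$, let $\theta_k$ send $P_i$ to $e_{kn+i}$, and let the $k$-window be $[e_{kn+1},e_{kn+n}]$. The rest of the argument is unchanged. So if $C$ is not shiftable, then for every finite $U$ there are arbitrarily large finite sets of endomorphisms at pairwise distance at least 3.

## References

[1] J. East, V. Gould, C. Miller and T. Quinn-Gregson, *Diameters of endomorphism monoids of chains*, arXiv:2408.00416 (2024).

[2] P. Gallagher, *On the finite generation and presentability of diagonal acts, finitary power semigroups and Schützenberger products*, PhD thesis, University of St Andrews, 2005.

[3] V. Gould, C. Miller, T. Quinn-Gregson and N. Ruškuc, *On minimal ideals in pseudo-finite semigroups*, Canadian Journal of Mathematics 75 (2023).

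[4] W. Mora and Y. Kemprasit, *Regular elements of some order-preserving transformation semigroups*, International Journal of Algebra 4 (2010).

The results of [2]–[4] are cited as they are reported in [1], and only for attribution.
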